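\documentclass[12pt]{amsart}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\li}{{\rm li}}
\newcommand{\R}{\mathcal R}

\begin{document}

\title[A short proof of the Fan--Pomerance inequality]{A short proof of the\\ Fan--Pomerance inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan and Pomerance showed that for $3\le y\le\sqrt x$, fewer than $.6x/\log y$ of the positive integers up to $x$ have all of their prime factors above $y$. We give a short proof based on Chebyshev's identity. Beyond standard explicit estimates for primes, it needs only a few evaluations that can be made on a pocket calculator.
\end{abstract}

\maketitle

\section{Introduction}
Write $\Phi(x,y)$ for the number of positive integers $n\le x$ that survive when the sieve of Eratosthenes is run with the primes up to $y$. The following uniform bound is due to Fan \cite{F1}.

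\medskip
\noindent{\bf Theorem A}. {\it We have $\Phi(x,y)<x/\log y$ for all $x\ge y\ge2$.}

\medskip
More is true when $u=\log x/\log y$ is at least 2. Buchstab showed that for fixed $u>1$ the ratio of $\Phi(x,y)$ to $x/\log y$ tends to a limit $\omega(u)$; see \cite[Chapter III.6]{T}, and \cite{F2} for explicit error terms. The largest value of $\omega$ on $[2,\infty)$ is $.5671\dots$, so the constant in the next theorem, due to Fan and Pomerance \cite{FP}, is within 6\% of the best possible.

\begin{theorem}
\label{th:main}
Suppose that $2\le y\le\sqrt x$, and that $y\ge3$ or $x\ge10$. Then $\Phi(x,y)<.6x/\log y$.
\end{theorem}

The proof in \cite{FP}, which is the only earlier one we know, has four parts. (We describe the arXiv version.) For $y<241$ it combines inclusion--exclusion with a computer search up to $3\times10^7$. For $u\ge7.5$ it develops an explicit Selberg sieve, with a numerical check for each prime up to $500{,}000$. For $2\le u<3$ it uses a second search when $y\le1100$ and numerical integration otherwise. Five rounds of Buchstab's identity then cover the remaining values of $u$.

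Our purpose is to give a simpler proof, in which one argument handles all $y\ge29$ and all $u\ge2$. Let $\R_y$ be the set of positive integers with no prime factor strictly less than $y$, and put
\[
N(x,y)=\sum_{\substack{n\le x\\ n\in\R_y}}1,\qquad
H(x,y)=\sum_{\substack{n\le x\\ n\in\R_y}}\frac1n .
\]
Thus $\Phi(x,y)=N(x,q)\le N(x,y)$, where $q$ is the least prime exceeding $y$.

\begin{theorem}
\label{th:large}
For real $y\ge29$ and $x\ge.82y^2$, we have $N(x,y)<.6x/\log y$.
\end{theorem}

The idea is to bound $H$ first. With $a=.82y$, Chebyshev's identity $\log n=\sum_{d\mid n}\Lambda(d)$ leads to
\begin{equation}
\label{eq:key}
N(x,y)\le1+1.01\int_a^x\frac{H(t/a,y)}{\log t}\,dt .
\end{equation}
So it is enough to have a good bound for $H(t,y)$ that is linear in $\log t$. For $t<y^2$ this is a question about reciprocals of primes, and a tangent line answers it. An induction then extends the bound to all $t$ with no loss in the constants, which is why no sieve is needed for large $u$. The cases left over by Theorem \ref{th:large} are few enough to do by hand. Like \cite{FP}, we quote estimates for primes due to Rosser--Schoenfeld and B\"uthe. These rest on machine computation, but nothing else here does.

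The tools are classical. Passing from a logarithmic sum to an ordinary one by Chebyshev's identity is the method of Hall and Halberstam--Richert \cite{HR}. The identity was applied to smooth numbers by Hildebrand \cite{H}, and with explicit constants by Lichtman and Pomerance \cite{LP}. Normalizing Buchstab's recursion by the Mertens product, as we do for $H$, goes back to de Bruijn's work on $\Phi$ in \cite{Br}. The device of first sifting by 2, 3, and 5 in Section \ref{sec:small} is taken from \cite{FP}.

\section{Two prime lemmas}

The letters $p,q$ denote primes, $\gamma$ is Euler's constant, and $\pi,\theta,\psi$ are the usual prime counting functions. From \cite[(3.6), (3.16), Theorem 12, (3.30)]{RS} we take, in this order,
\begin{align}
\pi(t)&<1.25506\,t/\log t &&(t>1),\label{eq:pi}\\
\theta(t)&>t-t/\log t &&(t\ge41),\label{eq:theta}\\
\psi(t)&<1.03883\,t &&(t>0),\label{eq:psi}\\
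\prod_{p\le t}\Big(1-\frac1p\Big)^{-1}&<e^\gamma\Big(1+\frac1{(\log t)^2}\Big)\log t &&(t>1).\label{eq:mert1}
\end{align}
By \cite[(3.26)]{RS} we also have
\begin{equation}
\label{eq:mert2}
\prod_{p\le t}\Big(1-\frac1p\Big)<\frac{e^{-\gamma}}{\log t}\Big(1+\frac1{2(\log t)^2}\Big)\qquad(t>1),
\end{equation}
and by \cite[Theorem 23]{RS} the last factor may be omitted when $t\le10^8$. Finally,
\begin{equation}
\label{eq:psi2}
\psi(t)\le1.01t+25\qquad(t>11).
\end{equation}
For $11<t\le10^{19}$ this follows from B\"uthe's bound $|\psi(t)-t|\le.94\sqrt t$ in \cite[Theorem 2]{Bu}, since $\sqrt t\le.01t+25$. For larger $t$ it follows from the bound $\theta(t)<1.001102t$ of \cite[Theorem 6]{RS2}, valid for all $t>0$, and the trivial $\psi(t)-\theta(t)\le\sqrt t\log t$.

Let $\psi_y(t)$ be the sum of $\Lambda(d)$ over those $d\le t$ that lie in $\R_y$.

\begin{lemma}
\label{lem:psi}
For $y\ge29$ and $t>0$, we have $\psi_y(t)\le1.01\max\{t-.82y,\,0\}$.
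\end{lemma}
\begin{proof}
We may assume $t\ge y$, as otherwise $\psi_y(t)=0$. Let $D(t)$ be the sum of $\log p$ over the prime powers $p^j\le t$ with $p\le23$ and $j\ge2$. Then
\[
\psi_y(t)\le\psi(t)-D(t)-\sum_{p<y}\log p .
\]
Since $1.01\times.82<.83$, it suffices to show that
\begin{equation}
\label{eq:two}
\psi(t)-D(t)\le1.01t-4.9\quad\hbox{ and }\quad\sum_{p<y}\log p\ge.83y-4.9 .
\end{equation}

By \eqref{eq:psi} and \eqref{eq:psi2}, $\psi(t)-1.01t$ is at most $E(t)=\min\{.02883t,25\}$. Both $D$ and $E$ are nondecreasing, and evaluating them at endpoints gives the following bounds.
\begin{center}
\smallskip
\begin{footnotesize}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
$t$ interval&$[27,32)$&$[32,49)$&$[49,125)$&$[125,289)$&$[289,529)$&$[529,\infty)$\\ \hline
$D(t)\ge$&5.88&6.57&8.52&14.32&22.20&30.92\\
$E(t)\le$&.93&1.42&3.61&8.34&15.26&25\\ \hline
\end{tabular}
\end{footnotesize}
\smallskip
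\end{center}
So $D(t)-E(t)>4.9$, which proves the first part of \eqref{eq:two}.

For $y>41$ the second part follows from \eqref{eq:theta}. Indeed, $y/\log y$ is concave there, and its tangent at $y=100$ shows that $y/\log y<.17y+4.72$. For $y\le41$ we need only look at $y=29,31,37,41$. The sum then exceeds $19.2$, $22.5$, $26.0$, $29.6$, respectively, while $.83y-4.9$ equals $19.17$, $20.83$, $25.81$, $29.13$.
\end{proof}

For a prime $q$, let $V_q=\prod_{p<q}(1-1/p)$.

\begin{lemma}
\label{lem:V}
For each prime $q\ge29$, we have $.527<V_q\log q<.5623$.
\end{lemma}
\begin{proof}
Let $t$ tend to $q$ from below. From \eqref{eq:mert2} and the remark following it,
\[
V_q\log q\le e^{-\gamma}\Big(1+\frac1{2(\log10^8)^2}\Big)<.5623 .
\]
If $q\ge53$, then \eqref{eq:mert1} gives $V_q\log q\ge e^{-\gamma}/(1+(\log53)^{-2})>.527$. For $q=29$, 31, 37, 41, 43, 47, the values of $V_q\log q$ begin $.550$, $.542$, $.551$, $.552$, $.545$, $.545$.
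\end{proof}

\section{Inclusion--exclusion}
\label{sec:small}

Here we prove Theorem \ref{th:main} when $y<23$, and also when $23\le y<29$ and $x<29^2$. Let $q$ be the least prime exceeding $y$.

Suppose first that $x<q^2$, so that $9\le x<841$. There is no prime in $(y,\sqrt x]$, and hence $\Phi(x,y)=\pi(x)-(\pi(\sqrt x)-1)$. On the intervals
\[
[9,25),\quad[25,121),\quad[121,361),\quad[361,841)
\]
the quantity $\pi(\sqrt x)-1$ is at least 1, 2, 4, 7, respectively, and in each case this exceeds $.05506x/\log x$. So \eqref{eq:pi} gives
\[
\Phi(x,y)<1.2x/\log x\le.6x/\log y .
\]

Now suppose that $x\ge q^2$, so that $q\le23$ and $x\ge10$. As $y<q$, it is enough to show that $N(x,q)\le.6x/\log q$. Clearly $N(x,3)\le(x+1)/2$ and $N(x,5)\le(x+2)/3$. The function $N(t,7)-4t/15$ has period 30 on $t\ge0$, and its values on either side of its eight jumps show that it is at most $14/15$ in absolute value. For $q\ge7$, let $Q$ be the product of the primes in $[7,q)$. Then
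\[
N(x,q)=\sum_{d\mid Q}\mu(d)N(x/d,7)\le V_qx+\frac{14}{15}2^{\pi(q)-4}.
\]
Table \ref{ta:small} records these bounds in the form $N(x,q)\le\alpha x+\beta$, together with a number $c<.6/\log q$ and a number $x_0\ge\beta/(c-\alpha)$. Thus $N(x,q)\le cx$ for $x\ge x_0$.

\begin{table}[ht]
\caption{The primes $q\le23$.}
\label{ta:small}
\begin{footnotesize}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
$q$&3&5&7&11&13&17&19&23\\ \hline
$\alpha$&.5&.3334&.2667&.2286&.2078&.1919&.1806&.1711\\
$\beta$&1/2&2/3&14/15&28/15&56/15&112/15&224/15&448/15\\
$c$&.5461&.3728&.3083&.2502&.2339&.2117&.2037&.1913\\
$x_0$&11&17&23&87&144&378&647&1479\\ \hline
\end{tabular}
\end{footnotesize}
\end{table}

For $5\le q\le13$ we have $x_0<q^2$, and there is nothing more to do. For $q=3$ and $10\le x<11$ we have $N(x,3)=5<cx$. In the last three cases we treat $q^2\le x<x_0$ by using an earlier column and striking out a few more integers.
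\begin{itemize}
\item For $q=17$, strike out $13m$ for $m=1,13,17,19$. This gives
\[
N(x,17)\le N(x,13)-4<.2078x<cx.
\]
\item For $q=19$, strike out also $17m$ for $m=1,17,19$. As $x<647$,
\[
N(x,19)\le N(x,13)-7<.2078x-3<cx.
\]
\item For $q=23$, strike out $17m$ for $m=1,17,19,23,29,31$ and $19m$ for $m=1,19,23$. As $x<1479$,
\[
N(x,23)\le N(x,17)-9<.1919x-1<cx.
\]
\end{itemize}

\section{The reciprocal sum}

\begin{lemma}
\label{lem:H}
For $t\ge y\ge29$, we have
\[
H(t,y)\le.556+.594\,\frac{\log t}{\log y}.
\]
\end{lemma}
\begin{proof}
We claim that for every prime $q\ge29$ and every $t\ge q$,
\begin{equation}
\label{eq:H}
H(t,q)\le.556+1.056\,V_q\log t .
\end{equation}
To deduce the lemma, take $q$ to be the least prime $\ge y$. If $t<q$, then $H(t,y)=1<.556+.594$. Otherwise $H(t,y)=H(t,q)$, and $1.056V_q<.594/\log y$ by Lemma \ref{lem:V}.

We prove \eqref{eq:H} for all pairs $(t,q)$ at once, by induction on the number of terms $N(t,q)$. Suppose first that $t<q^2$. Put $z=V_q\log t$, so that $z>.527$ by Lemma \ref{lem:V}. Using $1/p<-\log(1-1/p)$ and \eqref{eq:mert1}, we find that
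\[
H(t,q)=1+\sum_{q\le p\le t}\frac1p
<1+\log\bigg(V_q\prod_{p\le t}\Big(1-\frac1p\Big)^{-1}\bigg)
<1+\gamma+\log z+\frac{V_q^2}{z^2}.
\]
Here $V_q^2\le V_{29}^2<.027$. The function $1+\gamma+\log z+.027/z^2$ is concave for $z\ge1/2$. Its tangent at $z=.882$ has slope $1.0550\dots$ and intercept $.5557\dots$, so \eqref{eq:H} follows.

Now suppose that $t\ge q^2$, and let $q'$ be the prime after $q$. Separating the multiples of $q$ from the other terms, we have
\[
H(t,q)=H(t,q')+\frac1qH(t/q,q).
\]
Each sum on the right has fewer terms than the sum on the left. Also $t/q\ge q$, and $t\ge q'$ by Bertrand's postulate, so the induction hypothesis applies to both. Since $V_{q'}+V_q/q=V_q$, we obtain
\[
H(t,q)\le.556+1.056\,V_q\log t+\frac{.556-1.056\,V_q\log q}{q}.
\]
The last fraction is negative by Lemma \ref{lem:V}, and \eqref{eq:H} is proved.
\end{proof}

\section{When $y$ is large: Chebyshev's identity}

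We now prove Theorem \ref{th:large}. Let $y\ge29$, put $a=.82y$, and suppose that $x\ge ay$. Let $L(t)$ be the sum of $\log n$ over those $n\le t$ that lie in $\R_y$. A product $dm$ lies in $\R_y$ exactly when both $d$ and $m$ do. So for $t\ge a$, Chebyshev's identity and Lemma \ref{lem:psi} give
\[
L(t)=\sum_{m\in\R_y}\psi_y(t/m)
\le1.01\sum_{\substack{m\le t/a\\ m\in\R_y}}\frac{t-am}m
=1.01\int_a^tH(s/a,y)\,ds .
\]
By partial summation,
\[
N(x,y)=1+\frac{L(x)}{\log x}+\int_a^x\frac{L(t)}{t(\log t)^2}\,dt .
\]
Inserting the bound for $L$ and integrating by parts, we arrive at \eqref{eq:key}.

For $a\le t<ay$ we have $H(t/a,y)=1$. For $t\ge ay$, Lemma \ref{lem:H} gives
\[
1.01H(t/a,y)<.562+.6\,\frac{\log t-\log a}{\log y}<.6\,\frac{\log t}{\log y},
\]
because $.6\log a/\log y\ge.6(1+\log(.82)/\log29)>.564$. Therefore \eqref{eq:key} implies that
\[
N(x,y)\le1+1.01\int_a^{ay}\frac{dt}{\log t}+\frac{.6(x-ay)}{\log y}
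=\frac{.6x}{\log y}+1-F(y),
\]
where
\[
F(y)=\frac{.492y^2}{\log y}-1.01\int_{.82y}^{.82y^2}\frac{dt}{\log t}.
\]

It remains to see that $F(y)>1$ for $y\ge29$. The logarithmic integral
\[
\li(t)=\gamma+\log\log t+\sum_{k\ge1}\frac{(\log t)^k}{k\cdot k!}
\]
has the values $\li(689.62)=131.50\dots$ and $\li(23.78)=11.13\dots$, so
\[
F(29)>122.8-1.01\times120.4>1 .
\]
Further, for $y\ge29$,
\[
\frac{\log y}{a}F'(y)=1.2-\frac{.6}{\log y}-\frac{2.02\log y}{\log(ay)}+\frac{1.01\log y}{y\log a}
>.159-\frac{.6}{\log y}+\frac1y,
\]
since $2.02\log y/\log(ay)$ is decreasing and is below $1.041$ at $y=29$. If $y\le50$, then $.6/\log y<.179\le.159+1/y$. If $y>50$, then $.6/\log y<.159$. Hence $F$ is increasing, and Theorem \ref{th:large} follows.

\medskip
Theorem \ref{th:main} is now immediate. For $y\ge29$ we have $\Phi(x,y)\le N(x,y)<.6x/\log y$. For $23\le y<29$ and $x\ge29^2$ we have
\[
\Phi(x,y)=N(x,29)<.6x/\log29<.6x/\log y ,
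\]
and every other case was settled in Section \ref{sec:small}.

\begin{thebibliography}{99}

\bibitem{Br} N. G. de Bruijn, On the number of uncancelled elements in the sieve of Eratosthenes, {\it Nederl. Akad. Wetensch. Proc.} {\bf 53} (1950), 803--812.

\bibitem{Bu} J. B\"uthe, An analytic method for bounding $\psi(x)$, {\it Math. Comp.} {\bf 87} (2018), 1991--2009.

\bibitem{F1} K. (S.) Fan, An inequality for the distribution of numbers free of small prime factors, {\it Integers} {\bf 22} (2022), \#A26.

\bibitem{F2} K. (S.) Fan, Numerically explicit estimates for the distribution of rough numbers, {\it J. Number Theory} {\bf 260} (2024), 120--150.

\bibitem{FP} K. (S.) Fan and C. Pomerance, An inequality related to the sieve of Eratosthenes, {\it J. Number Theory} {\bf 254} (2024), 169--183; arXiv:2306.03339.

\bibitem{HR} H. Halberstam and H.-E. Richert, On a result of R. R. Hall, {\it J. Number Theory} {\bf 11} (1979), 76--89.

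\bibitem{H} A. Hildebrand, On the number of positive integers $\le x$ and free of prime factors $>y$, {\it J. Number Theory} {\bf 22} (1986), 289--307.

\bibitem{LP} J. D. Lichtman and C. Pomerance, Explicit estimates for the distribution of numbers free of large prime factors, {\it J. Number Theory} {\bf 183} (2018), 1--23.

\bibitem{RS} J. B. Rosser and L. Schoenfeld, Approximate formulas for some functions of prime numbers, {\it Illinois J. Math.} {\bf 6} (1962), 64--94.

\bibitem{RS2} J. B. Rosser and L. Schoenfeld, Sharper bounds for the Chebyshev functions $\theta(x)$ and $\psi(x)$, {\it Math. Comp.} {\bf 29} (1975), 243--269.

\bibitem{T} G. Tenenbaum, {\it Introduction to analytic and probabilistic number theory}, third edition, Graduate Studies in Mathematics {\bf 163}, Amer. Math. Soc., 2015.

\end{thebibliography}

\end{document}
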